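\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mypara}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\SAlg}{\textup{\textsc{SAlg}}}
\newcommand{\DAlg}{\textup{\textsc{DAlg}}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}

\title{\bf Local Algorithms in Highly Dynamic Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamberger, Kuhn and Maus showed how to maintain a solution to a local graph problem in a network that may change in every round. Their main result is a composition theorem with two instances, \emph{(degree+1)-coloring} and \emph{maximal independent set (MIS)}. In both instances the output is always valid for the last $O(\log n)$ graphs, and it stops changing wherever the network is locally static.

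We give a short, self-contained proof of the theorem and of both instances, with the same parameters. The composition is theirs and fits into one formula. What we simplify are the instances, where nearly all of the work lies. For MIS, every node draws an exponential clock, local minima join the set, and a node's next clock rate is essentially its current probability of joining. A single supermartingale inequality then replaces both the edge counting of Luby's algorithm and the golden rounds of Ghaffari's algorithm.
\end{abstract}

\section{Introduction \& Related Work}

When the links of a network can change in every round, a distributed algorithm has no quiet period in which to repair its output. Bamberger, Kuhn and Maus~\cite{BKM} proposed to judge the output against a sliding window of the last $T$ graphs. Packing constraints, such as independence, must hold for the edges that were present throughout the window. Covering constraints, such as domination, may use any edge that appeared in it. Such an output is called a \emph{$T$-dynamic solution}. In addition, a node whose surroundings have stopped changing should soon stop changing its output.

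\mypara{Related Work on Dynamic Networks:}
To achieve this for coloring and MIS, Sections~4--6 of~\cite{BKM} analyze five algorithms in thirteen lemmas. MIS alone needs a dynamic version of the algorithm of Luby and of Alon, Babai and Itai~\cite{Luby,ABI}, and a separate one of Ghaffari's algorithm~\cite{Gha}. We know of no later proof of these results. Censor-Hillel et al.~\cite{CDKPS} give deterministic algorithms for a similar model with constant amortized repair time, but their worst-case bound is $O(n)$.

\mypara{Related Work on Local Symmetry Breaking:}
Adapting a node's probability of joining an MIS to the competition around it appears in Scott, Jeavons and Xu~\cite{SJX}. Ghaffari~\cite{Gha} obtained a guarantee for each individual node by counting two types of \emph{golden rounds}, and recent analyses follow this method~\cite{GTZ,KS,GHMN}. Our algorithms use three other known ideas. Selecting a node $v$ with probability $w(v)/w(N[v])$ by weighted random priorities is due to Emek et al.~\cite{EHMPRR}; see also~\cite{BHR}. Guigues~\cite{Gui} studied the deterministic iteration $w(v)\mapsto w(v)/w(N[v])$ as a method for weighted independent sets. Holding a separate contest for each color is from Kuhn's multicoloring algorithm~\cite{Kuhn}. We have not seen the first two combined, or analyzed as in Section~\ref{sec:mis}.

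\subsection{Contribution \& Techniques in a Nutshell}

We reprove the following theorem of~\cite{BKM} and its two corollaries. Informally, a \emph{dynamic} algorithm completes a given partial solution within one window. A \emph{network-static} algorithm maintains a partial solution that settles wherever the graph does. Sections~\ref{sec:model} and~\ref{sec:framework} contain the definitions.

\begin{theorem}\label{thm:main}
Let $\calP$ be a packing problem, $\calC$ a covering problem, and $T_1,T_2$ positive integers. If $(\calP,\calC)$ has a $T_1$-dynamic algorithm and a $(T_2,\alpha)$-network-static algorithm, then the two can be combined so that:
\begin{enumerate}
\item in every round the output is a $T_1$-dynamic solution for $(\calP,\calC)$;
\item if the $\alpha$-neighborhood of a node $v$ is static in $[r,r_2]$, then the output of $v$ is constant in $[r+T_1+T_2,r_2]$.
\end{enumerate}
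\end{theorem}

The original proof of this theorem is already short. We keep its construction, write it as a single formula, and claim no new idea at that step. The difficulty lies in supplying the two algorithms, and this is what we simplify.

For each problem we give one rule whose progress guarantee holds \emph{on every dynamic graph}. Running it with a repair step gives one algorithm, and running it without gives the other. A single analysis therefore serves both. No algorithm keeps track of an intersection graph, and no probabilistic argument assumes that any part of the network is static.

\subsection{The Two Problems: Vertex Coloring \& MIS}

\begin{corollary}\label{cor:color}
For some $T=O(\log n)$ there is an algorithm with the following properties, w.h.p. It outputs a $T$-dynamic solution for (degree+1)-coloring in every round. The output of a node is constant in $[r+2T,r_2]$ whenever its $2$-neighborhood is static in $[r,r_2]$.
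\end{corollary}

\begin{corollary}\label{cor:mis}
The same statement holds for MIS.
\end{corollary}

For coloring, an uncolored node will succeed with probability at least $1/2$ in every round, and a static $1$-neighborhood will suffice.

For MIS, let $p$ be the probability that a node $v$ joins the set in the current round, and let $\mu$ be the expected number of joining nodes in its closed neighborhood. If $\mu$ is large, then $v$ is likely to become dominated. If $\mu$ is small, then $p$ grows. The potential $p^{-1/2}$ handles both effects in one inequality, with no case distinction.

\subsection{Outline}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:framework} proves Theorem~\ref{thm:main} and the deterministic facts common to both problems. Sections~\ref{sec:coloring} and~\ref{sec:mis} prove the corollaries, and Section~\ref{sec:discussion} notes a consequence for static graphs. No lemma of~\cite{BKM} or of the other cited papers is used.

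\section{Dynamic Graph Model}\label{sec:model}

We use the model of~\cite{BKM}. An adversary supplies graphs $G_r=(V_r,E_r)$ with $\emptyset=V_0\subseteq V_1\subseteq\cdots$, where $V_r$ is the set of nodes awake in round $r$. The nodes know an upper bound $n\ge2$ on $|V_r|$, but not the round number. In round $r$, each awake node broadcasts a message without knowing its current neighbors, receives the messages of its neighbors in $G_r$, and produces an output. Message size is not restricted. We write $N_r[v]$ for the closed neighborhood of $v$ in $G_r$ and $d_r(v)$ for its degree.

The $\alpha$-neighborhood of $v\in V_r$ is \emph{static} in $[r,r_2]$ if the ball of radius $\alpha$ around $v$ in $G_l$ induces the same subgraph for all $l\in[r,r_2]$. In particular, every node within distance $\alpha-1$ of $v$ has the same neighbors in all these rounds.

A graph problem specifies which output vectors are solutions for a given graph, through a \emph{local condition} on a constant-radius neighborhood of each node. It is \emph{packing} if solutions survive edge deletions and \emph{covering} if they survive edge insertions. For (degree+1)-coloring, $\calP$ asks for a proper coloring and $\calC$ asks that each node's color lie in $\{1,\dots,\deg(v)+1\}$. For MIS the outputs are $0$ and $1$; the nodes with output $1$ must be independent for $\calP$ and dominating for $\calC$.

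\begin{definition}
Let $r=t+T-1$ with $t\geq1$. The graphs $G_r^{T\cap}$ and $G_r^{T\cup}$ have node set $V_t$. Two of these nodes are adjacent in $G_r^{T\cap}$ if they are adjacent in all of $G_t,\dots,G_r$, and in $G_r^{T\cup}$ if they are adjacent in at least one.\footnote{The union graph of~\cite{BKM} also lists edges that leave $V_t$. Omitting them only makes the covering constraint harder, and the proof of Theorem~\ref{thm:main} is the same under either convention.} For $r<T$ both graphs have no nodes. An output in round $r$ is a \emph{$T$-dynamic solution} if it solves $\calP$ on $G_r^{T\cap}$ and $\calC$ on $G_r^{T\cup}$.
\end{definition}

The adversary is \emph{$\rho$-oblivious} if $G_r$ depends only on the algorithm's random bits from rounds up to $r-\rho$. Any coins of the adversary itself are regarded as fixed. For MIS we take $\rho=2$, as in~\cite{BKM}, and for coloring we take $\rho=1$. Also as in~\cite{BKM}, executions have length polynomial in $n$, and \emph{w.h.p.} means with probability at least $1-n^{-c}$ for an arbitrary prescribed constant $c$.

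\section{A Framework for Highly Dynamic Networks}\label{sec:framework}

Let $\bot$ stand for a missing output. A vector \emph{extends} $\phi$ if it agrees with $\phi$ wherever $\phi\ne\bot$, and \emph{completes} $\phi$ if moreover it has no entry $\bot$. We call $\phi$ a \emph{partial solution} if some completion satisfies the local condition of $\calP$ at all nodes where $\phi\neq\bot$, and every completion satisfies that of $\calC$ at those nodes. Let $\mathcal{A}_i^j(\phi)$ denote the output of an algorithm $\mathcal A$ that is run on input $\phi$ in rounds $i,\dots,j$.

\begin{definition}[\cite{BKM}]
An algorithm $\DAlg$ is \emph{$T$-dynamic} if:
\begin{itemize}
\item[\bf A.1] its output always extends its input;
\item[\bf A.2] if $\phi$ is a partial solution for $G_t$, then $\DAlg_{t+1}^{t+T-1}(\phi)$ is a $T$-dynamic solution for round $t+T-1$.
\end{itemize}
An algorithm $\SAlg$, with output $s_t$ in round $t$, is \emph{$(T,\alpha)$-network-static} if:
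\begin{itemize}
\item[\bf B.1] $s_t$ is a partial solution for $G_t$ for every $t$;
\item[\bf B.2] if the $\alpha$-neighborhood of $v$ is static in $[r,r_2]$, then $s_t(v)$ is one fixed value other than $\bot$ for all $t\in[r+T,r_2]$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\SAlg$ forever. After each round $t$, start a parallel copy of $\DAlg$ on $s_t$, and in round $t+T_1-1$ output
\begin{equation}\label{eq:pipe}
y_{t+T_1-1}:=\DAlg_{t+1}^{t+T_1-1}(s_t).
\end{equation}
Messages carry the age of their copy, so no round numbers are needed. By B.1 and A.2, this output is a $T_1$-dynamic solution; nothing is required before round $T_1$. By A.1 it extends $s_t$, so B.2 makes $y(v)$ constant in $[r+T_1+T_2-1,\;r_2+T_1-1]$.
\end{proof}

We obtain both algorithms from one rule. Call a partial coloring \emph{legal} for a graph if adjacent colored nodes have different colors and each colored node $v$ has a color in $\{1,\dots,\deg(v)+1\}$. An independent set is a legal partial coloring that uses only color~$1$, so what follows applies to both problems.

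\begin{definition}\label{def:growth}
A \emph{growth rule} is a one-round procedure in which the nodes broadcast their colors, and possibly other data, and some uncolored nodes then take a color. A node $v$ may take color $i$ only if $1\le i\le\deg(v)+1$ and no neighbor holds $i$ or takes $i$ in the same round. The rule defines two algorithms.
\begin{itemize}
\item $\SAlg$ applies the rule in every round, with nodes waking up uncolored. It also \emph{repairs}: a node that began round $t$ with color $i$ drops it at the end of the round if $i>d_t(v)+1$ or if a neighbor also began the round with color $i$.
\item $\DAlg$, started in round $t+1$ on a partial coloring of $V_t$, applies the rule and never repairs. Nodes outside $V_t$ stay silent, so the rule sees the graphs $G_l[V_t]$.
\end{itemize}
A \emph{run} is the execution of $\SAlg$ or of one copy of $\DAlg$ in~\eqref{eq:pipe}.
\end{definition}

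Dropping violated outputs is also the repair method of~\cite{BKM}.

\begin{lemma}\label{lem:safe}
For every growth rule and every dynamic graph:
\begin{enumerate}
\item[(a)] The output $s_t$ of $\SAlg$ is legal for $G_t$.
\item[(b)] If $s_t(v)\ne\bot$ and $N_{t+1}[v]=N_t[v]$, then $s_{t+1}(v)=s_t(v)$.
\item[(c)] If $\phi$ is legal for $G_t$ and $r=t+T-1$, then $\DAlg_{t+1}^r(\phi)$ extends $\phi$, its colored nodes are properly colored in $G_r^{T\cap}$, and their colors obey the degree bound in $G_r^{T\cup}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Old colors that violate legality are dropped, and new colors cause no violation.

(b) By (a), neither reason for dropping the color applies to $v$.

(c) No color is ever dropped. Each color obeyed the degree bound in one of the graphs $G_t[V_t],\dots,G_r[V_t]$, so it obeys it in their union. The ends of an edge of $G_r^{T\cap}$ do not share a color in $\phi$. They are neighbors in every round of the run, so neither takes a color that the other holds or takes.
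\end{proof}

\section{Coloring in Highly Dynamic Networks}\label{sec:coloring}

This section proves Corollary~\ref{cor:color}. A node does not know its palette when it broadcasts. It therefore competes for all colors at once and determines its palette afterwards.

\subsection{The Growth Rule for Coloring}

\begin{algorithm}[H]
\caption{One round of \textsc{GrowColor} at node $v$}
\begin{algorithmic}[1]
\State If $v$ is colored, broadcast the color and do nothing else.
\State Broadcast independent uniform $a_v,b_v\in[0,1)$. The \emph{rank} of $v$ for color $i$ is $(a_v+ib_v)\bmod 1$.
\State Let $P$ be $\{1,\dots,\deg(v)+1\}$ minus the colors received.
\State Say that $v$ \emph{wins} $i\in P$ if its rank for $i$ is below that of every uncolored neighbor.
\State Take the least color won, if there is one.
\end{algorithmic}
\end{algorithm}

Two neighbors cannot both win the same color, so this is a growth rule.

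\begin{lemma}\label{lem:color}
Given any history and any current graph, an uncolored node takes a color with probability at least $1/2$.
\end{lemma}

\begin{proof}
If $v$ has $k$ uncolored neighbors, then $|P|\ge k+1$. For $i\neq j$, a node's ranks for $i$ and $j$ are independent and uniform: the first is uniform and independent of $b_v$, and the second adds $(j-i)b_v$ modulo $1$. Different nodes draw independently. Hence $v$ wins each color of $P$ with probability $1/(k+1)$, and these events are pairwise independent. The number $Z$ of colors won has mean $\mu\ge1$ and satisfies $\EV[Z^2]\le\mu+\mu^2$. By Cauchy--Schwarz, $\Pr(Z>0)\ge\mu^2/(\mu+\mu^2)\ge1/2$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:color}}

Let $K=\lceil C\log_2 n\rceil$ for a large constant $C$, and let $T=K+1$. By Lemma~\ref{lem:color}, a node that is uncolored in some run stays so for the next $K$ rounds with probability at most $2^{-K}$. There are polynomially many choices of run, node and round, so w.h.p.\ this never happens. Assume that it does not.

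The partial solutions for coloring are exactly the legal partial colorings. So Lemma~\ref{lem:safe}(a) gives B.1. Every copy of $\DAlg$ colors all its nodes in its $K$ rounds, so Lemma~\ref{lem:safe}(c) gives A.1 and A.2 for it. Finally, suppose that $v$ has the same neighbors throughout $[r,r_2]$, where $r_2\geq r+T$. Then $s_t(v)\neq\bot$ for some $t\in[r,r+K]$, and by Lemma~\ref{lem:safe}(b) this color stays until round $r_2$. This is B.2, even with $\alpha=1$. Apply Theorem~\ref{thm:main} with $T_1=T_2=T$. \qed

\begin{remark}
A remark in~\cite{BKM} asserts that their coloring analysis also tolerates an adversary who knows all future random bits. This is not part of the corollary, and we do not claim it. Their one-round estimate (Lemma~4.3 there), like ours, needs the random choices of a round to be independent of that round's graph.
\end{remark}

\section{MIS in Highly Dynamic Networks}\label{sec:mis}

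This section proves Corollary~\ref{cor:mis}. We use only color $1$ and identify a partial coloring with its set $M$ of colored nodes.

\subsection{The Growth Rule for MIS}

In each run, every node $v$ keeps a \emph{weight} $w(v)$, initially $\frac1{2n}$. We write $w(A)=\sum_{u\in A}w(u)$. A node is \emph{free} in a round if its closed neighborhood in that round contains no node that began the round in $M$. All nodes perform the following steps, whether or not they are free.

\begin{algorithm}[H]
\caption{One round of \textsc{GrowMis} at node $v$}
\begin{algorithmic}[1]
\State Draw a \emph{clock} $X(v)$ from the exponential distribution with rate $w(v)$.
\State Broadcast $X(v)$, $w(v)$, and whether $v\in M$.
\State If $v$ is free and $X(v)<X(u)$ for all neighbors $u$, join $M$.
\State Let $p(v)=w(v)/w(N[v])$ if $v$ is free, and $p(v)=0$ otherwise.
\State Use the weight $p(v)+\frac1{2n}$ in the next round.
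\end{algorithmic}
\end{algorithm}

A joining node has no neighbor that is in $M$ or joins with it, so this is a growth rule. The number $p(v)$ is the probability that $v$ joins. We need only the following progress guarantee.

\begin{lemma}\label{lem:mis}
Against a $2$-oblivious adversary, in any run, a given node is free in all of the rounds $t,\dots,t+K$ with probability at most $2n\cdot2^{-K/2}$.
\end{lemma}

We first bound the probability that a set of nodes contains no local minimum.

\begin{lemma}\label{lem:race}
Let the nodes of a graph have independent exponential clocks with rates $w(u)>0$. Call $u$ a \emph{winner} if its clock is the smallest in $N[u]$. Then every set $S$ of nodes satisfies
\[
\Pr(S\text{ contains no winner})\le\frac1{1+\mu},\qquad\text{where }\mu=\sum_{u\in S}\frac{w(u)}{w(N[u])}.
\]
\end{lemma}

\begin{proof}
Node $u$ wins with probability $w(u)/w(N[u])$, so the number $Z$ of winners in $S$ has mean $\mu$. Reveal the clocks in increasing order, and stop on revealing a node of $S$ none of whose neighbors has been revealed. We stop exactly when $Z>0$, and we do so at the first winner in $S$.

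Suppose that we have stopped, and consider any other $u\in S$. If some node of $N[u]$ has been revealed, then $u$ is not a winner, since otherwise we would have stopped at $u$. If none has, then by memorylessness $u$ wins with conditional probability $w(u)/w(N[u])$. Hence the expected number of further winners in $S$ is at most $\mu$. This gives $\mu=\EV[Z]\le(1+\mu)\Pr(Z>0)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mis}]
Fix the node $v$. Neighborhoods are taken in the graphs that the run sees. Let $p_l(u)$ be the value of $p(u)$ in round $l$, or $0$ if $u$ is not yet awake. For $l\ge t$ put
\[
Y_l=\begin{cases}p_l(v)^{-1/2}&\text{if $v$ is free in all of the rounds }t,\dots,l,\\ 0&\text{otherwise.}\end{cases}
\]
All weights lie in $[\frac1{2n},2]$, so $1\le Y_l\le2n$ whenever $Y_l\ne0$.

Condition on the random bits $\mathcal F_l$ of all rounds before $l$. They determine the state at the start of round $l$ and, since the adversary is $2$-oblivious, both $G_l$ and $G_{l+1}$. They therefore determine $Y_l$, the set $S$ of nodes in $N_{l+1}[v]$ that are free in round $l$, and
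\[
\mu=\sum_{u\in S}p_l(u)=\sum_{u\in N_{l+1}[v]}p_l(u).
\]
If $S$ contains a winner of round $l$, that node joins $M$ and $v$ is not free in round $l+1$. By Lemma~\ref{lem:race}, $v$ is thus free in round $l+1$ with probability at most $1/(1+\mu)$.

In round $l+1$, the weight of $v$ is at least $p_l(v)$, and the total weight of $N_{l+1}[v]$ is at most $\mu+n\cdot\frac1{2n}$. So if $v$ is free in that round, then $p_{l+1}(v)\ge p_l(v)/(\mu+\frac12)$. Together,
\begin{equation}\label{eq:super}
\EV[Y_{l+1}\mid\mathcal F_l]\;\le\;\frac{\sqrt{\mu+1/2}}{1+\mu}\;Y_l\;\le\;\frac{Y_l}{\sqrt2},
\end{equation}
because $(1+\mu)^2\ge1+2\mu$. Hence $\Pr(Y_{t+K}\ne0)\le\EV[Y_{t+K}]\le2n\cdot2^{-K/2}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:mis}}

Let $K=\lceil C\log_2 n\rceil$ for a large constant $C$, and let $T=K+2$. Use the construction~\eqref{eq:pipe} with $T_1=T$. A node outputs $1$ if it belongs to the final set of the copy, and $0$ otherwise. By Lemma~\ref{lem:mis} and a union bound, w.h.p.\ no node is free in $K+1$ consecutive rounds of any run. Assume this.

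\mypara{Dynamic solution.}
Consider the copy that starts from $s_t$ and ends in round $r=t+T-1$. By Lemma~\ref{lem:safe}(a) and (c), its final set contains $s_t$ and is independent in $G_r^{T\cap}$. The copy lasts $K+1$ rounds, so each $v\in V_t$ is not free in one of them. In that round, $v$ or one of its neighbors is in $M$, and no node ever leaves $M$ in a copy. So the final set is dominating in $G_r^{T\cup}$.

\mypara{Locally static output.}
Let the $2$-neighborhood of $v$ be static in $[r,r_2]$, where $r_2\geq r+2T$. In the run of $\SAlg$, node $v$ is not free in one of the rounds $r+1,\dots,r+K+1$. So some $u\in N_r[v]$ belongs to $s_l$ for some $l\in[r,r+K]$. The neighbors of $u$ do not change in $[r,r_2]$, so Lemma~\ref{lem:safe}(b) gives $u\in s_t$ for all $t\in[r+T,r_2]$. By~\eqref{eq:pipe}, $u$ outputs $1$ in every round of $[r+2T,r_2]$. If $u=v$, we are done. Otherwise $\{u,v\}$ is an edge of the intersection graph in each of these rounds, so $v$ outputs $0$ throughout. \qed

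\begin{remark}
Here $\SAlg$ passes on only its independent set, and each copy works out for itself which nodes are dominated. This is why we used the construction~\eqref{eq:pipe} and not the statement of Theorem~\ref{thm:main}. It also avoids a gap in Lemma~5.5 of~\cite{BKM}: with one message exchange per round, B.1 and B.2 cannot both hold w.h.p.\ for MIS.

To see this, keep two disjoint edges static until each has one end with output $1$ and one with output $0$. Then insert one of the four possible connecting edges at random. With probability $1/4$ it joins the two nodes with output $1$. The other two nodes see no change in that round, so by B.2 they still output $0$. Now B.1 requires the two joined nodes to keep their output $1$ for covering, and forbids this for packing. As the proof above shows, the corollary itself is unaffected.
\end{remark}

\section{Discussion}\label{sec:discussion}

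\subsection{A Consequence for Static Graphs}

On a static graph, start \textsc{GrowMis} with $M=\emptyset$ and all weights equal to $1$, and omit the term $\frac1{2n}$. Nodes of weight $0$ are no longer free and stop competing. Then $Y_1=\sqrt{\deg(v)+1}$, and the factor in~\eqref{eq:super} becomes $\sqrt\mu/(1+\mu)\le1/2$. So $v$ is still free after $k$ rounds with probability at most $2^{-k}\sqrt{\deg(v)+1}$. This recovers the $O(\log\deg(v)+\log(1/\varepsilon))$ bound of~\cite{Gha} on the time until a given node is decided with probability $1-\varepsilon$.

\subsection{Future Work}

The second round of obliviousness is used only once, to make the set $S$ in the proof of Lemma~\ref{lem:mis} independent of the current clocks. It would be interesting to have an equally short MIS analysis against a $1$-oblivious adversary.

\end{document}
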